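\documentclass[11pt, a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}
\usepackage{enumerate}

\theoremstyle{change}
\newtheorem{thm}{Theorem.}
\newtheorem{lem}[thm]{Lemma.}
\newtheorem{prop}[thm]{Proposition.}
\newtheorem{cor}[thm]{Corollary.}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\cco}{\overline{\mathrm{co}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rank}{\mathrm{rank}\,}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\phi}{\varphi}
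\newcommand{\proof}{\textbf{Proof. }}
\newcommand{\proofend}{\hfill $\Box$\par\medskip}
\newcommand{\heading}[1]{\par\vspace{1cm}\centerline{\textbf{#1}}\nopagebreak\vspace{.5cm}}

\begin{document}
\begin{center}
{\large{\textbf{Compact and Schatten-class perturbations of Toeplitz operators\\
in several variables}}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}

\begin{center}
\parbox{12cm}{\small Let $0\le p\le\infty$, and let $D\subset\C^n$ be a strictly
pseudoconvex or a bounded symmetric and circled domain. We prove that an operator $S$ on
$H^2(D)$ differs from a Toeplitz operator by an element of the Schatten class $\Scal_p$
precisely when $T_\theta^*ST_\theta-S\in\Scal_p$ for all inner functions $\theta$.
On the polydisc, and on every symmetric domain of rank at least two, the commutant modulo
$\Scal_p$ of the algebra $\Tcal_a$ of analytic Toeplitz operators is $\Tcal_a+\Scal_p$.
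The compact case $p=\infty$ settles problems left open by Didas, Eschmeier and Schillo and
completes the answer to a question of Guo and Wang. Both results come from a theorem on
arbitrary commutative weak$^*$ closed operator algebras, which for $p=\infty$ takes the form
of a sharp essential-norm estimate. Neither result extends to all symmetrically normed ideals.}
\end{center}

\heading{\S1 \, Introduction and main results}

Let $D\subset\C^n$ be a smoothly bounded strictly pseudoconvex domain or a bounded symmetric
and circled domain. Let $\sigma$ be the canonical probability measure on its Shilov boundary
and $H^2(D)\subset L^2(\sigma)$ the Hardy space. We write $\Scal_p$ $(0<p<\infty)$ for the
Schatten classes, $\Scal_0$ for the operators of finite rank and $\Scal_\infty$ for the compact
operators. For the ball $\B_n$ and the polydisc $\D^n$, Guo and Wang \cite{GW} raised the
problem of describing
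\[
\Tcal_a^{\mathrm{ec},p}=\{S\in B(H^2(D)):\ [S,T_g]\in\Scal_p\text{ for all }g\in H^\infty(D)\},
\]
the commutant modulo $\Scal_p$ of $\Tcal_a=\{T_g:g\in H^\infty(D)\}$.

For $p=\infty$, this set was determined by Davidson \cite{Da} on the disc, by Ding and Sun
\cite{DS} on the ball, and by Didas, Eschmeier and Everard \cite{DEE} on strictly pseudoconvex
domains. In all these cases the coordinate multipliers are essentially normal, which is not
true on the polydisc. The case $p=0$ is due to Gu \cite{Gu} on the disc and to Guo and Wang
\cite{GW} on $\B_n$ and $\D^n$. Following work of Hasegawa \cite{Ha} on the disc, Didas,
Eschmeier and Schillo \cite{DES} treated the range $1\le p<\infty$. For $n\ge2$ they obtained
$\Tcal_a^{\mathrm{ec},p}=\Tcal_a+\Scal_p$ on $\D^n$ when $1\le p<\infty$, and on $\B_n$ when
$1\le p\le 2n$. The essential commutant on the polydisc remained undetermined. Our first result
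decides the validity of this identity for every exponent and every symmetric domain.

\begin{thm}\label{commutant}
Let $D\subset\C^n$ be a bounded symmetric and circled domain of rank $r$, and let
$0\le p\le\infty$. The identity
\[
\Tcal_a^{\mathrm{ec},p}=\Tcal_a+\Scal_p
\]
holds if and only if either $r\ge2$, or $r=1$, $n\ge2$ and $p\le2n$. In particular, for $n\ge2$,
the essential commutant of $\Tcal_a$ on $H^2(\D^n)$ is $\Tcal_a+\Scal_\infty$.
\end{thm}

A second problem goes back to Douglas \cite{Do}. If $T_\theta^*ST_\theta-S$ is compact for all
inner functions $\theta$, must $S$ be the sum of a Toeplitz operator and a compact operator?
Xia \cite{Xia} proved that the answer on the disc is yes. In several variables the analogue for
$\Scal_p$ with $1\le p<\infty$ was established in \cite{DES}, where the compact case is recorded
as open. We prove it, together with the case $0\le p<1$.

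\begin{thm}\label{douglas}
Let $D\subset\C^n$ be a smoothly bounded strictly pseudoconvex domain or a bounded symmetric and
circled domain, and let $0\le p\le\infty$. For $S\in B(H^2(D))$, the following are equivalent:
\begin{enumerate}[(i)]
\item $T_\theta^*ST_\theta-S\in\Scal_p$ for all inner functions $\theta$ on $D$;
\item $S-T_f\in\Scal_p$ for some $f\in L^\infty(\sigma)$.
\end{enumerate}
\end{thm}

The principle behind these theorems requires no function theory on $D$. All Hilbert spaces in
this paper are complex and separable. Let $\Acal\subset B(\Hcal)$ be a commutative, unital and
weak$^*$ closed algebra, and let $\Vcal$ be the semigroup of all isometries in $\Acal$. Put
\[
\delta_S(V)=V^*SV-S,\qquad
\Tcal(\Acal)=\{X\in B(\Hcal):\ V^*XV=X\text{ for all }V\in\Vcal\}.
\]

\begin{thm}\label{main}
Let $\Acal\subset B(\Hcal)$ be a commutative, unital and weak$^*$ closed algebra, and let
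$0\le p\le\infty$. An operator $S\in B(\Hcal)$ belongs to $\Tcal(\Acal)+\Scal_p$ if and only if
$\delta_S(V)\in\Scal_p$ for all $V\in\Vcal$.
\end{thm}

For self-adjoint $\Acal$, this is a statement about derivations. In that case it is due to
Johnson and Parrott \cite{JP} for $p=\infty$ and to Hoover \cite{Ho} for $1\le p<\infty$, while
for $0<p<1$ it follows from a recent theorem of Gao, Huang, Xu and Zhu \cite{GHXZ}. Our proof
does not use these results.

The compact case has a quantitative form. Let $\|\cdot\|_e$ be the essential norm, let $\co(S)$
be the convex hull of $\{V^*SV:V\in\Vcal\}$, and let $\cco(S)$ be its closure in the weak
operator topology (WOT). By the Markov--Kakutani fixed point theorem, $\cco(S)$ meets
$\Tcal(\Acal)$.

\begin{thm}\label{estimate}
Let $\Acal$ be as above, $S\in B(\Hcal)$ and $\rho(S)=\sup_{V\in\Vcal}\|\delta_S(V)\|_e$. Every
$X\in\cco(S)\cap\Tcal(\Acal)$ satisfies
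\[
\|S-X\|_e\le2\rho(S).
\]
The constant $2$ in this inequality is best possible, even for $\Acal=\Tcal_a$ on $H^2(\D)$.
\end{thm}

In particular, the distance from $S$ to $\Tcal(\Acal)+\Scal_\infty$ lies between $\rho(S)/2$
and $2\rho(S)$.

The results of \cite{DES} are formulated for regular $A$-isometries, so we recall this notion.
Let $A$ be a closed algebra of continuous functions on a compact subset of $\C^n$ that contains
the polynomials, and let $\partial_A$ be its Shilov boundary. Let $T\in B(\Hcal)^n$ be subnormal,
with minimal normal extension $U\in B(\Kcal)^n$, scalar spectral measure $\mu$ and functional
calculus $\Psi:L^\infty(\mu)\to B(\Kcal)$. One calls $T$ an $A$-isometry if $\mu$ is carried by
$\partial_A$ and $\Psi(A)\Hcal\subset\Hcal$. It is regular if each strictly positive
$\phi\in C(\partial_A)$ is the $\mu$-a.e.\ limit of a sequence $(|\phi_k|)$ with $\phi_k\in A$
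and $|\phi_k|<\phi$ on $\partial_A$. Let $H^\infty_A(\mu)$ be the weak$^*$ closure of $A$ in
$L^\infty(\mu)$, and let $I_\mu$ be the set of its unimodular elements. For $Y$ in the commutant
$(U)'$ put
\[
T_Y=P_\Hcal Y|\Hcal,\qquad H_Y=(1-P_\Hcal)Y|\Hcal,
\]
and write $T_f$, $H_f$ when $Y=\Psi(f)$. We use two known properties of regular $A$-isometries.
They rest on work of Aleksandrov and Prunaru; see \cite{DE}, \cite{EE} and \cite[\S1]{DES}.
\begin{enumerate}[(R1)]
\item The set $I_\mu$ generates $L^\infty(\mu)$ as a von Neumann algebra.
\item An operator $X$ satisfies $T_\theta^*XT_\theta=X$ for all $\theta\in I_\mu$ if and only if
$X=T_Y$ for some $Y\in(U)'$.
\end{enumerate}

\begin{cor}\label{Aiso}
Let $T\in B(\Hcal)^n$ be a regular $A$-isometry, $0\le p\le\infty$ and $S\in B(\Hcal)$.
\begin{enumerate}[(a)]
\item We have $T_\theta^*ST_\theta-S\in\Scal_p$ for all $\theta\in I_\mu$ if and only if
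$S-T_Y\in\Scal_p$ for some $Y\in(U)'$.
\item We have $[S,T_g]\in\Scal_p$ for all $g\in H^\infty_A(\mu)$ if and only if
$S-T_Y\in\Scal_p$ for some $Y\in(U)'$ with $H_Y\in\Scal_p$.
\end{enumerate}
\end{cor}

Part (a) was known for $1\le p<\infty$ when $A$ is a domain algebra and $\mu$ is a faithful Henkin
measure \cite[Theorem 17]{DES}. For $p=\infty$, part (b) shows that essential normality can be
omitted from \cite[Theorem 4.5]{EE}, as was asked in \cite{DES}. For $p=0$, it removes the
assumption of empty point spectrum from \cite[Theorem 8]{DES}.

Like the arguments of Johnson--Parrott, Davidson and Xia, our proof in the compact case passes
from local estimates to a global one. The new feature is that we localize with respect to a single
isometry $J\in\Vcal$. An explicit inner function of two variables gives the local estimates, and
Fej\'er kernels in $J$ put them together. This needs no essential normality.

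Sections 2 and 3 contain the proofs of the abstract theorems, and Section 4 contains the
applications. In Section 5 we show that the constant in Theorem \ref{estimate} is sharp, and that
$\Scal_p$ cannot be replaced by an arbitrary symmetrically normed ideal. We do not characterize
the ideals for which Theorem \ref{main} holds.

\heading{\S2 \, Compact perturbations}

Throughout Sections 2 and 3, $\Acal$ and $\Vcal$ are as in Theorem \ref{main}. Let $\psi$ be
holomorphic near $\overline{\D}^2$, and let $V,W\in\Vcal$. The Taylor series of $\psi$ defines an
element $\psi(V,W)\in\Acal$, whose norm is at most the sum of the moduli of the coefficients.
Commuting isometries extend to commuting unitaries. Hence $\psi(V,W)\in\Vcal$ whenever $|\psi|=1$
on $\T^2$. Integrals over $\T$ refer to normalized arc length.

Fix a faithful normal state $\omega$ on $B(\Hcal)$. The following lemma takes the place of the
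$\epsilon$-$\delta$ criteria in \cite{Xia} and \cite{DES}.

\begin{lem}\label{baire}
Suppose that $\delta_S(\Vcal)$ is covered by countably many WOT-closed subsets of $B(\Hcal)$. Then
there are one of these sets $\Ccal$, an isometry $V_0\in\Vcal$ and a number $\eta\in(0,1)$ such that
\[
\delta_S(V_0V)\in\Ccal\qquad\text{for all }V\in\Vcal\text{ with }\Re\omega(V)>1-\eta.
\]
\end{lem}

\proof The norm $\|X\|_\omega=\omega(X^*X)^{1/2}$ makes the unit ball of $B(\Hcal)$ a complete metric
space and induces the strong operator topology on it. Since $\Acal$ is weak$^*$ closed, $\Vcal$ is
a closed subset of this space. The map $\delta_S$ is continuous from $\Vcal$ to
$(B(\Hcal),\mathrm{WOT})$. By Baire's theorem, the preimage of one of the sets has an interior point
$V_0$. Now use the identity $\|V_0V-V_0\|_\omega^2=2-2\,\Re\omega(V)$.
\proofend

We call $\Acal$ \emph{continuous} if the operators in $\Vcal$ have no common eigenvector, and
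\emph{atomic} if their common eigenvectors span $\Hcal$.

Let $E_i$ $(i\in\Lambda)$ be the projections onto the joint eigenspaces of $\Vcal$. They are pairwise
orthogonal. By the mean ergodic theorem, the projection onto an eigenspace of a single $V\in\Vcal$
lies in $\Acal$, and each $E_i$ is a strong limit of finite products of such projections. Thus
$E_L=\sum_{i\in L}E_i\in\Acal$ for every $L\subset\Lambda$. With respect to
$\Hcal=E_\Lambda\Hcal\oplus(1-E_\Lambda)\Hcal$, we obtain
\begin{equation}\label{split}
\Acal=\Acal_1\oplus\Acal_2,\qquad\Vcal=\Vcal_1\oplus\Vcal_2,\qquad
\Tcal(\Acal)=\Tcal(\Acal_1)\oplus\Tcal(\Acal_2),
\end{equation}
where $\Acal_1$ is atomic and $\Acal_2$ is continuous. The last identity holds because the elements
of $\Tcal(\Acal)$ commute with the unitary $2E_\Lambda-1\in\Vcal$.

If $\Acal$ is atomic, then $\Vcal=\{\sum_i\lambda_iE_i:\lambda_i\in\T\}$ is a compact group, and
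$\Tcal(\Acal)$ is the commutant of the $E_i$. For finite $L\subset\Lambda$, averaging over signs
shows that
\begin{equation}\label{pinch}
\Pi_L(S):=(1-E_L)S(1-E_L)+\sum_{i\in L}E_iSE_i\in\co(S).
\end{equation}
In the continuous case we rely on the next lemma.

\begin{lem}\label{null}
If $\Acal$ is continuous, then $\Vcal$ contains a sequence $(J_k)$ such that $J_k^m\to0$ (WOT) as
$k\to\infty$, for each $m\ge1$.
\end{lem}

\proof Let $\mathfrak m$ be an invariant mean on the commutative semigroup $\Vcal$. Fix $m\ge1$ and
$g\in\Hcal$, and define a positive operator $R$ by
\[
\langle Rh,h\rangle=\mathfrak m\big(W\mapsto|\langle W^mh,g\rangle|^2\big).
\]
Bessel's inequality gives $\tr R\le\|g\|^2$, and invariance gives $V^{*m}RV^m=R$ for all $V\in\Vcal$.

Assume that $R\ne0$. Then $\ker(\|R\|-R)$ is a non-zero space of finite dimension that is invariant
under the commuting operators $V^m$ $(V\in\Vcal)$. These operators therefore have a common eigenvector
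$h$. Given $V\in\Vcal$, we can write $h$ as a sum of eigenvectors of $V$ belonging to distinct
eigenvalues $\lambda_1,\dots,\lambda_l\in\T$, since $V^mh\in\T h$. For each automorphism $b$ of $\D$,
the vector $h$ is also an eigenvector of $b(V)^m$. Hence $b(\lambda_j)^m$ does not depend on $j$.
The automorphisms of $\D$ act doubly transitively on $\T$, so $l=1$. Thus $h$ is a common eigenvector
of $\Vcal$, a contradiction. We conclude that $R=0$.

Let $(h_i)$ be dense in $\Hcal$. We have shown that the function
$W\mapsto\sum_{i,j,m\le k}|\langle W^mh_i,h_j\rangle|^2$ has mean zero. Choose $J_k$ to be a point
at which its value is less than $1/k$.
\proofend

The following proposition is the main step of the paper.

\begin{prop}\label{key}
Let $S\in B(\Hcal)$ and $X\in\cco(S)\cap\Tcal(\Acal)$. Then
\[
\inf_{R\in\co(S)}\|X-R\|_e\le\rho(S).
\]
\end{prop}

\proof Fix $\rho>\rho(S)$. The closed norm balls of radius $\rho$ centred at the points of a countable
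dense subset of $\Scal_\infty$ are WOT-closed and cover $\delta_S(\Vcal)$. Lemma \ref{baire} provides
$K\in\Scal_\infty$, $V_0\in\Vcal$ and $\eta\in(0,1)$ such that $S_0=V_0^*SV_0$ satisfies
\begin{equation}\label{near}
\|V^*S_0V-S-K\|\le\rho\qquad(V\in\Vcal,\ \Re\omega(V)>1-\eta).
\end{equation}
Note that $X=V_0^*XV_0\in\cco(S_0)$. Put $Z=X-S-K$.

\emph{Case 1: $\Acal$ is continuous.} Choose $t>0$ with $t/(1+t)>1-\eta$, and define
\[
\psi(z,w)=\frac{zw+t(1-z)(1-w)}{1+t(1-z)(1-w)}.
\]
For $z,w\in\overline\D$, the product $(1-z)(1-w)$ is never a negative real number. So $\psi$ is
holomorphic near $\overline\D^2$. On $\T^2$ the numerator equals $zw$ times the conjugate of the
denominator, and hence $|\psi|=1$ there. Moreover,
\begin{equation}\label{psi}
\psi(0,0)=\frac t{1+t},\qquad\psi(z,w)-w=(1-z)\,\frac{t(1-w)^2-w}{1+t(1-z)(1-w)}.
\end{equation}
Let $c<\infty$ be the sum of the moduli of the Taylor coefficients of the last fraction.

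Write $\psi(z,0)=\sum_ma_mz^m$, and let $(J_k)$ be as in Lemma \ref{null}. For all $x\in\T$,
\[
|\omega(\psi(xJ_k,0))-a_0|\le\sum_{m\ge1}|a_m|\,|\omega(J_k^m)|,
\]
and the right-hand side tends to zero as $k\to\infty$. We can therefore fix $J\in\Vcal$ such that
$\Re\omega(\psi(xJ,0))>1-\eta$ for all $x\in\T$.

Let $x\in\T$ and $W\in\Vcal$ be arbitrary. Since
\[
\int_\T\psi(xJ,\lambda W)\,d\lambda=\psi(xJ,0),
\]
there is a $\lambda\in\T$ for which the isometry $V=\psi(xJ,\lambda W)\in\Vcal$ satisfies
$\Re\omega(V)>1-\eta$. By (\ref{psi}), we have $\|(V-\lambda W)h\|\le c\|(1-xJ)h\|$ for all
$h\in\Hcal$. Comparing $V^*S_0V$ with $(\lambda W)^*S_0(\lambda W)=W^*S_0W$ and using (\ref{near}),
we obtain, for $h,g\in\Hcal$,
\begin{multline}\label{local}
|\langle(W^*S_0W-S-K)h,g\rangle|\le\rho\|h\|\|g\|\\
+c\|S\|\big(\|(1-xJ)h\|\|g\|+\|h\|\|(1-xJ)g\|\big).
\end{multline}
The right-hand side does not depend on $W$. Since $X\in\cco(S_0)$, it is also an upper bound for
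$|\langle Zh,g\rangle|$.

For $N\ge1$ and $x\in\T$, put $F_x=N^{-1/2}\sum_{j=0}^{N-1}x^jJ^j$. Then
\[
\int_\T F_x^*ZF_x\,dx=\frac1N\sum_{j=0}^{N-1}J^{*j}ZJ^j,\qquad
\int_\T\|F_xh\|^2dx=\|h\|^2,
\]
and $\|(1-xJ)F_x\|\le2N^{-1/2}$. Apply the bound (\ref{local}) to $\langle ZF_xh,F_xg\rangle$ and
integrate over $x$. The Cauchy--Schwarz inequality gives
\[
\Big\|\frac1N\sum_{j=0}^{N-1}J^{*j}ZJ^j\Big\|\le\rho+4c\|S\|N^{-1/2}.
\]
The operator on the left is a compact perturbation of $X-R_N$, where
$R_N=\frac1N\sum_{j<N}J^{*j}SJ^j\in\co(S)$. Letting $N\to\infty$ and then $\rho\downarrow\rho(S)$
proves the assertion in this case.

\emph{Case 2: $\Acal$ is atomic.} Choose a finite set $L\subset\Lambda$ such that $Q=1-E_L$ satisfies
$2\omega(Q)<\eta$. For $W\in\Vcal$, the estimate (\ref{near}) applies to $V=E_L+WQ$ and yields
$\|Q(W^*S_0W-S-K)Q\|\le\rho$. Hence $\|QZQ\|\le\rho$. The operator $X$ commutes with each $E_i$, and
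$E_iXE_i=E_iSE_i$ because $X\in\cco(S)$. Thus $X-\Pi_L(S)=Q(X-S)Q$ has essential norm at most $\rho$.
The assertion follows from (\ref{pinch}).

\emph{Case 3: $\Acal$ is arbitrary.} Let $S_1,S_2$ be the diagonal blocks of $S$ with respect to
(\ref{split}). Then $X=X_1\oplus X_2$ with $X_i\in\cco(S_i)\cap\Tcal(\Acal_i)$, and
$\rho(S_i)\le\rho(S)$. The identity
\[
V_1^*S_1V_1\oplus V_2^*S_2V_2=\frac12\sum_\pm(V_1\oplus\pm V_2)^*S(V_1\oplus\pm V_2)
\]
shows that $\co(S_1)\oplus\co(S_2)\subset\co(S)$. So the assertion follows from the first two cases.
\proofend

\textbf{Proof of Theorem \ref{estimate}.} Every $R\in\co(S)$ satisfies $\|R-S\|_e\le\rho(S)$. Hence
Proposition \ref{key} gives $\|S-X\|_e\le2\rho(S)$. The sharpness of the constant is
Proposition \ref{sharp} below.
\proofend

\heading{\S3 \, Schatten-class perturbations}

Let $s_1(X)\ge s_2(X)\ge\dots$ be the singular numbers of an operator $X$. Put $[X]_0=\rank X$, and
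$[X]_p=\sum_js_j(X)^p$ for $0<p<\infty$. Since $s_j(X)$ is the supremum of the numbers $s_j(PXP)$
over all projections $P$ of finite rank, the functions $s_j$ and $[\,\cdot\,]_p$ are lower
semicontinuous for the WOT. Consequently, for $0\le p<\infty$, the ideal $\Scal_p$ is a countable
union of WOT-closed sets.

In the continuous case this property is all that we need. Once Theorem \ref{estimate} is available,
we can use isometries converging weakly to a scalar, a device taken from \cite{Xia} and \cite{DES}.

\begin{prop}\label{continuous}
Let $\Acal$ be continuous, and let $\Ical\subset\Scal_\infty$ be an ideal of $B(\Hcal)$ that is a
countable union of WOT-closed sets. If $\delta_S(\Vcal)\subset\Ical$, then $S\in\Tcal(\Acal)+\Ical$.
\end{prop}

\proof By Theorem \ref{estimate}, we have $S=X+K$ with $X\in\Tcal(\Acal)$ and $K$ compact. Then
$\delta_K=\delta_S$. Choose a WOT-closed set $\Ccal\subset\Ical$, as well as $V_0$ and $\eta$, according
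to Lemma \ref{baire}. Fix $\alpha\in(1-\eta,1)$. By Lemma \ref{null}, the isometries
$V_k=(\alpha+J_k)(1+\alpha J_k)^{-1}\in\Vcal$ converge to $\alpha$ in the WOT. Hence
$\delta_K(V_0V_k)\in\Ccal$ for large $k$. As $K_0=V_0^*KV_0$ is compact,
\[
\delta_K(V_0V_k)=V_k^*K_0V_k-K\longrightarrow\alpha^2K_0-K\qquad(\mathrm{WOT}).
\]
Thus $\alpha^2K_0-K\in\Ical$. Since also $K_0-K\in\Ical$, it follows that $(1-\alpha^2)K\in\Ical$.
\proofend

The atomic case concerns only a von Neumann algebra, and for $p>0$ it is contained in the results of
\cite{Ho} and \cite{GHXZ} mentioned in the introduction. We give a direct proof that includes $p=0$.

\begin{prop}\label{atomic}
Let $\Acal$ be atomic and $0\le p<\infty$. If $\delta_S(\Vcal)\subset\Scal_p$, then
$S\in\Tcal(\Acal)+\Scal_p$.
\end{prop}

\proof By Lemma \ref{baire}, the function $u\mapsto[\delta_S(u)]_p$ is bounded on a non-empty open
subset of the compact group $\Vcal$. Finitely many translates of this set cover $\Vcal$, and
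$\delta_S(uv)=v^*\delta_S(u)v+\delta_S(v)$. Therefore
\begin{equation}\label{uniform}
\sup_{u\in\Vcal}\,[\delta_S(u)]_p<\infty.
\end{equation}
Let $du$ be the normalized Haar measure on $\Vcal$, and put
\[
\E(Z)=\int u^*Zu\,du=\sum_iE_iZE_i\in\Tcal(\Acal)\qquad(Z\in B(\Hcal)).
\]

\emph{The case $p\ge1$.} The sets $\{Z:[Z]_p\le M\}$ are convex and WOT-closed. So (\ref{uniform})
implies that $\E(S)-S\in\Scal_p$.

\emph{The case $0<p<1$.} We may assume that $S=S^*$. By the previous case, the coset $S+\Tcal(\Acal)$
contains self-adjoint trace class operators. Since trace norm balls are WOT-compact, one of these
operators, say $K$, has minimal trace norm. We show that $K\in\Scal_p$.

The Hahn--Banach theorem gives a self-adjoint contraction $\Gamma$ with $\tr(\Gamma K)=\|K\|_1$ that
annihilates all self-adjoint trace class operators in $\Tcal(\Acal)$. The second property means that
$\E(\Gamma)=0$. The first forces $\Gamma$ to act as the sign of $\kappa_j$ on the eigenspace of each
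non-zero eigenvalue $\kappa_j$ of $K$. For $t>0$, set
\[
R=t(K-it)^{-1},\qquad Y=\Re R=tK(K^2+t^2)^{-1}.
\]
Then $Y\in\Scal_2$ and $\Gamma Y=|Y|$. On $\Scal_2$ the map $\E$ is an orthogonal projection, and
\[
\int\|\delta_Z(u)\|_2^2\,du=2\|Z-\E(Z)\|_2^2\qquad(Z\in\Scal_2).
\]
Computing matrix entries in an eigenbasis of $Y$, we see that
$\|\,[|Y|,u]\,\|_2\le\|[Y,u]\|_2$. Hence $\|\,|Y|-\E(|Y|)\|_2\le\|Y-\E(Y)\|_2$. Because
$\E(\Gamma\,\E(Y))=\E(\Gamma)\E(Y)=0$, we also have
\[
\|\E(|Y|)\|_2=\big\|\E\big(\Gamma(Y-\E(Y))\big)\big\|_2\le\|Y-\E(Y)\|_2.
\]
Adding the squares of the last two inequalities gives
\[
\|Y\|_2^2\le\int\|\delta_Y(u)\|_2^2\,du\le\int\|\delta_R(u)\|_2^2\,du.
\]
Now $\|R\|\le1$, and the resolvent identity shows that $\delta_R(u)=-t^{-1}(u^*Ru)\,\delta_S(u)\,R$.
It follows that
\[
\sum_j\frac{t^2\kappa_j^2}{(\kappa_j^2+t^2)^2}\le
\int\sum_j\min\{4,\,t^{-2}s_j(\delta_S(u))^2\}\,du,
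\]
where the eigenvalues $\kappa_j$ are repeated according to multiplicity. Multiply by $t^{p-1}$ and
integrate over $t>0$. The result is
\[
[K]_p\int_0^\infty\frac{t^{p+1}\,dt}{(1+t^2)^2}\le
\int[\delta_S(u)]_p\,du\cdot\int_0^\infty\min\{4,t^{-2}\}\,t^{p-1}dt.
\]
The right-hand side is finite by (\ref{uniform}).

\emph{The case $p=0$.} For disjoint $L,M\subset\Lambda$, we have
$E_M\delta_S(1-2E_L)E_L=-2E_MSE_L$. By (\ref{uniform}), we can choose disjoint finite sets $L,M$ for
which $B=E_MSE_L$ has the largest possible rank. Let $B^+=E_LB^+E_M$ be its Moore--Penrose inverse.
For distinct $i,j\notin L\cup M$, the operator
\[
\begin{pmatrix}B&E_MSE_j\\E_iSE_L&E_iSE_j\end{pmatrix}
\]
has the same rank as $B$. Its Schur complement therefore vanishes, that is, $E_iSE_j=E_iSB^+SE_j$.
With $Q=1-E_{L\cup M}$, this says that $Q(S-SB^+S)Q\in\Tcal(\Acal)$. Since $B^+$ has finite rank,
$\Pi_{L\cup M}(S)\in\Tcal(\Acal)+\Scal_0$. Finally, $S-\Pi_{L\cup M}(S)\in\Scal_0$ by (\ref{pinch}).
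\proofend

\textbf{Proof of Theorem \ref{main}.} The condition is clearly necessary. For $p=\infty$, it is
sufficient by Theorem \ref{estimate}. Let $p<\infty$ and $\delta_S(\Vcal)\subset\Scal_p$. With respect
to (\ref{split}), the off-diagonal part of $S$ equals $-\frac12\delta_S(2E_\Lambda-1)$ and so lies in
$\Scal_p$. Propositions \ref{atomic} and \ref{continuous} apply to the two diagonal blocks.
\proofend

\heading{\S4 \, Analytic Toeplitz operators}

We return to regular $A$-isometries and Hardy spaces.

\medskip
\textbf{Proof of Corollary \ref{Aiso}.} Let $\mu_h$ be the spectral measure of $U$ at $h\in\Hcal$. For
$f\in H^\infty_A(\mu)$ and $k\ge1$, we have $\|T_f^kh\|^2=\int|f|^{2k}d\mu_h$. By the minimality of $U$,
a set that is null for all $\mu_h$ is $\mu$-null. It follows that $\|T_f\|=\|f\|_\infty$, and that
$T_f$ is an isometry exactly when $f\in I_\mu$. The homomorphism $f\mapsto T_f$ is thus isometric and
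weak$^*$ continuous on $H^\infty_A(\mu)$, so its range $\Acal$ is weak$^*$ closed. Part (a) now follows
from Theorem \ref{main} and (R2).

For $Y\in(U)'$ and $g\in H^\infty_A(\mu)$, one has
\begin{equation}\label{hankel}
[T_Y,T_g]=P_\Hcal\Psi(g)H_Y,\qquad H_YT_g=(1-P_\Hcal)\Psi(g)H_Y.
\end{equation}
The first identity shows that the condition in (b) is sufficient.

Conversely, suppose that $[S,T_\theta]\in\Scal_p$ for all $\theta\in I_\mu$. Since
$\delta_S(T_\theta)=T_\theta^*[S,T_\theta]$, part (a) gives $S-T_Y\in\Scal_p$ for some $Y\in(U)'$.
Put $R=H_Y^*H_Y$. As $\Psi(\theta)$ is unitary, (\ref{hankel}) yields
\[
R-T_\theta^*RT_\theta=[T_Y,T_\theta]^*[T_Y,T_\theta]\in\Scal_{p/2}\qquad(\theta\in I_\mu).
\]
We apply Theorem \ref{main} a second time, now with exponent $p/2$, and obtain $R=X+K$ with
$X\in\Tcal(\Acal)$ and $K\in\Scal_{p/2}$.

As in \cite[\S2]{DES}, we direct $I_\mu$ by divisibility. The spaces $\Psi(\overline\theta)\Hcal$ increase
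with $\theta$. The closure of their union contains $\Hcal$ and reduces $U$ by (R1), so it equals
$\Kcal$. Hence
\[
\|H_YT_\theta h\|=\mathrm{dist}\big(Yh,\Psi(\overline\theta)\Hcal\big)\longrightarrow0\qquad(h\in\Hcal).
\]
Consequently $T_\theta^*KT_\theta=T_\theta^*RT_\theta-X\to-X$ in the WOT. Lower semicontinuity gives
$s_j(X)\le s_j(K)$ for all $j$. Therefore $R\in\Scal_{p/2}$, which means that $H_Y\in\Scal_p$.
\proofend

\textbf{Proof of Theorem \ref{douglas}.} The tuple $M_z$ on $H^2(D)$ is a regular $A(D)$-isometry with
minimal normal extension $U=M_z$ on $L^2(\sigma)$, and $(U)'=\{M_f:f\in L^\infty(\sigma)\}$. Moreover,
$H^\infty_{A(D)}(\sigma)$ is the space of boundary values of $H^\infty(D)$. (For these standard facts, see
\cite{DES} and its references.) The theorem is therefore a special case of Corollary \ref{Aiso}(a).
\proofend

In the same way, Corollary \ref{Aiso}(b) shows that, for both classes of domains and all
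$0\le p\le\infty$,
\begin{equation}\label{description}
\Tcal_a^{\mathrm{ec},p}=\{T_f+K:\ f\in L^\infty(\sigma),\ H_f\in\Scal_p,\ K\in\Scal_p\}.
\end{equation}

From now on, $D$ is a bounded symmetric and circled domain of rank $r$ with Shilov boundary $\Sigma$.
Let $G$ be its automorphism group and $G_0$ the stabilizer of $0$. Let $k_a$ be the normalized Szeg\H o
kernel at $a\in D$, and let $\Pcal[f](a)=\int f|k_a|^2d\sigma$ be the Poisson integral. We need the
following classical facts; see \cite{Ko}, \cite{Lo} and \cite{FK}.
\begin{enumerate}[(S1)]
\item The group $G$ is transitive on $D$. Its elements extend holomorphically across $\overline D$ and
preserve $\Sigma$. The group $G_0$ is compact and linear, preserves $\sigma$, and is transitive on $\Sigma$.
\item For $g\in G$, the formula $W_gh=(h\circ g)\,k_{g^{-1}(0)}$ defines a unitary operator on
$L^2(\sigma)$. It maps $H^2(D)$ onto itself and $k_{g(0)}$ to a unimodular constant. Moreover, $k_a\to0$
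weakly as $a\to\partial D$.
\item We have $\Pcal[f\circ g]=\Pcal[f]\circ g$ for $g\in G$. If $f\in H^2(D)$, then $\Pcal[f]$ is
holomorphic. If $f\in C(\Sigma)$, then $\Pcal[f](a)\to f(u)$ as $a\to u\in\Sigma$.
\item (Polydisc theorem.) Each $u\in\Sigma$ is a sum $u_1+\dots+u_r$ such that
$\zeta\mapsto\sum\zeta_iu_i$ embeds $\D^r$ properly in $D$ and maps $\T^r$ into $\Sigma$. Under this
embedding, every element of $\mathrm{Aut}(\D)^r$ is the restriction of an element of $G$.
\end{enumerate}

On the polydisc the next result is a theorem of Cotlar and Sadosky \cite{CS}. The general case reflects
the familiar principle that analytic discs in the boundary obstruct compactness. We include a proof for
lack of a reference.

\begin{prop}\label{nocompact}
Suppose that $r\ge2$. If $f\in L^\infty(\sigma)$ and $H_f$ is compact, then $H_f=0$.
\end{prop}

\proof By (S2), for $g\in G$, the operator $H_{f\circ g}=W_gH_fW_g^*$ is compact, and
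\begin{equation}\label{dist}
\mathrm{dist}_{L^2(\sigma)}(f\circ g,H^2(D))=\|H_fk_{g(0)}\|\longrightarrow0
\qquad\text{as }g(0)\to\partial D.
\end{equation}
For $\phi\in C(G_0)$, the convolution $\int_{G_0}\phi(g)\,f\circ g\,dg$ is continuous on $\Sigma$. Its
Hankel operator is the integral of a norm continuous family of compact operators, and hence is compact.
Such convolutions approximate $f$ in $L^2(\sigma)$. So we may assume that $f$ is continuous. Put
$F=\Pcal[f]$.

Fix $u\in\Sigma$. In the notation of (S4), let $v=u_1$ and $w=u_2+\dots+u_r$. Given $\lambda\in\T$,
choose $t_k\uparrow1$ and $g_k\in G$ with $g_k(\zeta w)=t_k\lambda v+\zeta w$ for $\zeta\in\D$. After
passing to a subsequence, $f\circ g_k$ converges weak$^*$ to some $h\in L^\infty(\sigma)$. By
(\ref{dist}), $h\in H^2(D)$. Hence
\[
\zeta\longmapsto\lim_kF(t_k\lambda v+\zeta w)=\Pcal[h](\zeta w)
\]
is holomorphic on $\D$. By the last assertion of (S3), this function tends to $f(\lambda v+\zeta_0w)$ as
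$\zeta\to\zeta_0\in\T$. Thus $\zeta\mapsto f(\lambda v+\zeta w)$ belongs to the disc algebra for each
$\lambda\in\T$.

The same argument works with $v$ and $w$ interchanged. So $(\lambda,\zeta)\mapsto f(\lambda v+\zeta w)$
belongs to $A(\D^2)$, and its restriction $\zeta\mapsto f(\zeta u)$ to the diagonal belongs to $A(\D)$.
Since $u$ was arbitrary, integration over circles gives
\[
\int_\Sigma fz_j\,d\sigma=0\qquad(1\le j\le n).
\]
The homogeneous expansion of the Szeg\H o kernel shows that the derivatives
$\partial|k_a(z)|^2/\partial\overline a_j$ at $a=0$ are linear forms in $z$. Therefore
$\overline\partial F(0)=0$. Applying this to $f\circ g$ for all $g\in G$, we find that $F$ is
holomorphic on $D$. Its boundary function $f$ then lies in $H^\infty(D)$, and $H_f=0$.
\proofend

\textbf{Proof of Theorem \ref{commutant}.} The only compact Toeplitz operator on $H^2(D)$ is zero, and
$H_f=0$ if and only if $f\in H^\infty(D)$. By (\ref{description}), the identity in the theorem therefore
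holds exactly when $\Scal_p$ contains no non-zero $H_f$ with $f\in L^\infty(\sigma)$. For $r\ge2$, this is
the case by Proposition \ref{nocompact}.

If $r=1$, we may assume that $D=\B_n$. For $n\ge2$, Fang and Xia \cite[Theorem 1.5]{FX} proved that
$H_f\in\Scal_{2n}$ implies $H_f=0$. This settles the range $p\le2n$. On the other hand,
\[
\sum_{j=1}^nH_{\overline z_j}^*H_{\overline z_j}=1-\sum_{j=1}^nT_{z_j}T_{z_j}^*
\]
acts on the homogeneous polynomials of degree $k\ge1$ as the scalar $(n-1)/(n-1+k)$. These polynomials
form a space of dimension $\binom{k+n-1}{n-1}$. Thus $0\ne H_{\overline z_1}\in\Scal_p$ for all $p>2n$.
Finally, if $n=1$, then $H_{\overline z}$ has rank one.
\proofend

\heading{\S5 \, Two examples}

We first show that the estimate in Theorem \ref{estimate} cannot be improved.

\begin{prop}\label{sharp}
For $\Acal=\Tcal_a$ on $H^2(\D)$, there is an operator $S$ with $0\in\cco(S)$, $\|S\|_e=2$ and
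$\rho(S)\le1$.
\end{prop}

\proof Let $Q$ be the projection onto the closed span of the monomials $z^{4^k}$ $(k\ge1)$. Let $P$ be
the projection onto the closed span of all $z^j$ with $|j-4^k|\le k$ for some $k\ge1$. The operator
$S=P+Q$ has essential norm $2$, and $T_z^{*m}ST_z^m\to0$ (WOT) along the sequence $m=2\cdot4^k$.

A sum $4^k+4^l$ determines the set $\{k,l\}$, so $\|Qh\|_{L^4}\le2^{1/4}\|h\|_{L^2}$. Hence
$\|T_gQ\|\le2^{1/4}\|g\|_{L^4}$. For trigonometric polynomials $g$, the operator $(1-P)T_gQ$ has finite
rank. By approximation it is compact for every $g\in L^\infty(\T)$.

Let $\theta$ be inner, and let $\mathbf p,\mathbf q,\mathbf v$ be the images of $P,Q,T_\theta$ in the
Calkin algebra. Then $(1-\mathbf p)\mathbf v\mathbf q=0=(1-\mathbf p)\mathbf v^*\mathbf q$. These
relations imply $\mathbf v^*(1-\mathbf p)\mathbf v\le1-\mathbf q$ and
$\mathbf v^*\mathbf q\mathbf v\le\mathbf p$. Therefore
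$\mathbf q\le\mathbf v^*(\mathbf p+\mathbf q)\mathbf v\le1+\mathbf p$, that is,
\[
-\mathbf p\le\mathbf v^*(\mathbf p+\mathbf q)\mathbf v-(\mathbf p+\mathbf q)\le1-\mathbf q.
\]
Thus $\|\delta_S(T_\theta)\|_e\le1$.
\proofend

By Proposition \ref{continuous}, Theorem \ref{douglas} remains true for many other ideals, for instance
for the weak Schatten classes $\{K:\sup_jj^{1/q}s_j(K)<\infty\}$. It fails, however, for the closure of
the finite-rank operators in such a class, and so does the identity in Theorem \ref{commutant}.

\begin{prop}\label{counter}
Let $D\subset\C^n$ be a bounded symmetric and circled domain and $1<q<2$. Consider the separable
symmetrically normed ideal
\[
\Ical=\{K\in B(H^2(D)):\ j^{1/q}s_j(K)\to0\}.
\]
There is an operator $K$ such that $[K,T_f]\in\Ical$ for all $f\in H^\infty(D)$, although
$K-T_\phi\notin\Ical$ for every $\phi\in L^\infty(\sigma)$.
\end{prop}

\proof Let $P_k$ be the projection onto the homogeneous polynomials of degree $k$. Its rank is
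$d_k=\binom{k+n-1}{n-1}$. Put $\beta=n/q$ and
\[
K=\sum_{k\ge0}(k+1)^{-\beta}P_k.
\]
Then $s_j(K)\asymp j^{-1/q}$, so $K$ is compact and does not belong to $\Ical$. Since compact Toeplitz
operators vanish, $K-T_\phi\notin\Ical$ for every $\phi$. If $g$ is a homogeneous polynomial of degree
$m$, then
\[
[K,T_g]=T_g\sum_{k\ge0}\big((k+m+1)^{-\beta}-(k+1)^{-\beta}\big)P_k\in\Ical.
\]
Hence $[K,T_g]\in\Ical$ for all polynomials $g$.

Let $(e_i)$ be an orthonormal basis of the range of $P_k$. The function $\sum_i|e_i|^2$ is
$G_0$-invariant, so it equals $d_k$ on $\Sigma$. Thus $\|T_\phi P_k\|_2^2\le d_k\|\phi\|_{L^2}^2$ for all
$\phi\in L^\infty(\sigma)$. The projection $Q_N=P_0+\dots+P_{N-1}$ has rank $r_N\asymp N^n$. As
$2\beta>n$, we obtain
\[
s_{2r_N}(T_\phi K)\le r_N^{-1/2}\|T_\phi K(1-Q_N)\|_2\le CN^{-\beta}\|\phi\|_{L^2},
\]
with $C$ independent of $N$ and $\phi$. Taking adjoints gives the same bound for $KT_\phi$. Therefore,
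for $f\in H^\infty(D)$ and every polynomial $g$,
\[
\limsup_{j\to\infty}j^{1/q}s_j([K,T_f])\le C'\|f-g\|_{L^2},
\]
with $C'$ independent of $f$ and $g$. The polynomials are dense in $H^2(D)$, and hence $[K,T_f]\in\Ical$.
\proofend

\end{document}
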